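# Finding Non-Adaptive Strategies for Subadditive Stochastic Probing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic probing we pay to test random elements and are rewarded by a function of the outcomes. A long line of work bounds the *adaptivity gap*, the loss from fixing all tests in advance. The gap is 2 for monotone submodular functions, and was recently shown to be polylogarithmic for subadditive functions. The latter bound starts from the optimal decision tree, so it does not tell us which tests to run.

We give the first efficient algorithm for general monotone subadditive functions. Under a budget, it uses polynomially many value and demand queries to find a non-adaptive strategy within $O(\log^3 n/\log\log n)$ of the optimal adaptive one. We show that finding a non-adaptive strategy with subexponentially many queries must lose $\Omega((\log n/\log\log n)^3)$, even for XOS functions. We then show that for *every* prefix-closed constraint, stochastic probing is no harder in the query model than its deterministic special case, up to polylogarithmic factors. Our main tool is an algorithmic container lemma for subadditive functions.

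## 1 Introduction

Suppose a transplant program can afford only a few compatibility tests. Once the results are in, it solves a packing problem over the pairs that passed. The program knows the odds of each test and has a solver for the packing problem. Which tests should it order?

This is an instance of *stochastic probing* [ANS08, GN13, GNS16]. There are $n$ independent random elements, a constraint on which of them we may probe, and a function $f$ that values what we find. An *adaptive* strategy chooses each probe after seeing the earlier outcomes. A *non-adaptive* strategy is just a feasible set. The standard approach has two steps: show that non-adaptive strategies lose little, and then compute a good one.

Both steps are understood for monotone submodular $f$. Bradac, Singla, and Zuzic [BSZ19] showed that the adaptivity gap is exactly 2 over prefix-closed constraints. The expected value of a set is again submodular, so known algorithms perform the second step.

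The value of a general packing problem, however, is only subadditive. Gupta, Nagarajan, and Singla [GNS17] conjectured a polylogarithmic gap for this class. Li, Liu, and Zhang [LLZ25] proved it: the gap over prefix-closed constraints is $O(\log^3 n)$ for Bernoulli elements with subadditive $f$, and $O(\log^2 n/\log\log n)$ for monotone norms, which include XOS functions. Rubinstein and Singla [RS26] gave a lower bound of $\tilde\Omega(\log^2 n)$.

The second step has remained open. The strategy in [LLZ25] is a random path of the optimal decision tree, which we do not know. The algorithm of [GNS17] for XOS functions enumerates the additive clauses, of which there may be exponentially many. Deterministic subadditive maximization under a budget has a constant-factor algorithm using *demand queries* [BDO12], but a demand oracle for $f$ does not directly give one for its expectation. So we ask:

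> *If we can optimize a subadditive function when nothing is random, can we find a good probing strategy for it?*

We show that the answer is yes, and we determine the loss for non-adaptive strategies up to $\log\log n$ factors.

### 1.1 Overview of Results

We use the stochastic multi-value probing (SMP) model of [BSZ19], with *ordered* types (§2). This includes Bernoulli elements with any monotone subadditive function. It also includes monotone norms of nonnegative random variables with finite support.

**Theorem 1.1.** *Consider SMP with a budget constraint, ordered types, and a monotone subadditive function given by value and demand oracles.*

1. *A randomized polynomial-time algorithm finds a non-adaptive strategy whose expected value is within $O(\log^3 n/\log\log n)$ of the optimal adaptive strategy.*
2. *Any algorithm that finds a non-adaptive strategy with at most $\exp(n^{1/3})$ queries loses a factor $\Omega((\log n/\log\log n)^3)$. This holds for Bernoulli elements and XOS functions, and even against the optimal non-adaptive strategy.*
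3. *For Bernoulli elements with equal probabilities and costs, these bounds become $O(\log^2 n)$ and $\Omega((\log n/\log\log n)^2)$. Here even an algorithm that probes adaptively loses $\Omega(\log n/\log\log n)$ with that many queries.*

To our knowledge, no efficient subpolynomial approximation was known, even for XOS functions under a cardinality constraint. Part 2 also shows that the bound of [LLZ25] for XOS functions cannot be made algorithmic: finding a non-adaptive strategy costs strictly more than the adaptivity gap.

Our second result treats all constraints. The deterministic problem is the special case in which every element is always active, so its hardness is an unavoidable obstacle. It turns out to be the only one.

**Theorem 1.2.** *Let $\mathcal C$ be any prefix-closed constraint. Suppose $N$ value and demand queries suffice to $\alpha$-approximate $\max_{S\in\mathcal C}h(S)$ for every monotone subadditive $h$. Then for SMP over $\mathcal C$ with ordered types and a monotone subadditive function, $\mathrm{poly}(n,|T|,N)$ queries suffice to find a non-adaptive strategy within $O(\alpha\log^3 n/\log\log n)$ of the best one. Here $T$ is the set of types.*

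By [LLZ25], this strategy is within $\alpha\cdot\mathrm{polylog}(n)$ of the optimal adaptive strategy, for Bernoulli elements and for monotone norms. By Theorem 1.1, the overhead is nearly optimal.

Both theorems rest on a comparison with hindsight. Let $X$ be the random set of realized types, and let $\mathrm{Opt}_k=\mathbb E\max_{B\subseteq X,\,|B|\le k}f(B)$.

**Theorem 1.3.** *For every monotone subadditive $f$ and $1\le k\le n$, a randomized polynomial-time algorithm finds a set $G$ of types such that*
$$\mathbb E_X|X\cap G|\le\max\{2,\,k/\lceil\ln n\rceil\}\qquad\text{and}\qquad \mathbb E_{G,X}f(X\cap G)\ge \mathrm{Opt}_k/O(\log^2 n).$$
*If the types are ordered, then $G$ is upward closed. There are instances in which every $G$ with $\mathbb E|X\cap G|\le k^3$ loses $\Omega((\log n/\log\log n)^2)$.*

For example, take any downward-closed system of rank $k\ge2$ whose elements are active with probability $p$. Then some $k/p$ fixed probes achieve an $O(\log^2 n)$-approximation to the omniscient optimum. This is a degree-$1/p$ sparsifier, in the sense of Dughmi, Kalayci, and Patel [DKP23], for every such system. Their generic sparsifier loses the correlation gap, which can be polynomial.

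Our results have three limits. Theorem 1.2 bounds queries and not running time. The best ratio for efficient *adaptive* algorithms remains open between parts 1 and 3 of Theorem 1.1. Finally, the order on types is needed: without it, the loss is polynomial (Appendix B).

### 1.2 Techniques and Challenges

**Containers.** The natural plan is to simulate realizations, solve each one, and probe the elements that the solutions use. This fails because the solutions may be unrelated, and their pieces need not combine. We instead use a *single* simulated solution $B$ and search for a region around it in which random sets are valuable.

We maintain a *container* $G$ that includes most of $B$, and we draw a random subset $W$ of $G$. If such sets are usually valuable, we are done. Otherwise we use $W$ to shrink the container. We sweep through the elements, removing $W$ and inserting members of $B$ while keeping the value low. The members that we cannot insert are *pivotal*: adding one makes the value high. No member of $W$ is pivotal, so pivotal types are rare, and they form the next container.

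The inserted members of $B$ form a small *fingerprint*, which determines the new container. The process cannot continue for long. If it did, a few fingerprints would locate most of $B$ inside a tiny set, which is unlikely for any subset of a random realization.

**General constraints.** We run the deterministic algorithm on a function that counts how many feasible sets are needed to cover its argument. One of its price vectors must define a budget constraint that captures part of the unknown optimum and nearly implies feasibility.

**Lower bounds.** We hide a good strategy behind a decoy that answers every query equally well but is useless without hindsight. A gadget built from cliques in a random graph yields two logarithmic factors. A tree of gadgets yields the third.

### 1.3 Further Related Work

Fingerprints and containers come from extremal combinatorics [KW82, BMS15, ST15], and our use of a failed random sample is in the spirit of [PP24]. Paying for dependence on a sample by a union bound over small sets goes back to Rubinstein's secretary algorithm [Rub16]. Mixing two realizations element by element is also central to [BSZ19]. Demand queries at uniform prices appear in [Dob07, BDO12].

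Linking layers by an error-correcting code is an idea of [RS26], refined by Zhang [Zha26]. Hiding a planted solution behind a fixed function is standard in query lower bounds; see, e.g., [MSV08]. Adaptivity gaps for special norms were studied in [PRS23, KMS24], and subadditive prophet inequalities in [RS17].

## 2 Stochastic Multi-Value Probing with Oracles

### 2.1 Types and Valuations

The universe is $V=[n]$. Each element $e$ has its own finite set $T_e$ of *types*. Independently of the other elements, it takes type $t\in T_e$ with known probability $p_t>0$, and is inactive with the remaining probability. It is *Bernoulli* if $|T_e|=1$.

Let $T=\bigcup_eT_e$, and let $X\subseteq T$ be the random set of types taken. For $Z\subseteq T$ and $S\subseteq V$, write $Z_S$ for the types in $Z$ that belong to elements of $S$. Define $Z_{<e}$, $Z_{\le e}$, and $Z_{>e}$ similarly. The *mass* of $G\subseteq T$ is $p(G)=\sum_{t\in G}p_t=\mathbb E|X\cap G|$.

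The function $f:2^T\to\mathbb R_{\ge0}$ is monotone, has $f(\emptyset)=0$, and is *subadditive*: $f(Y\cup Z)\le f(Y)+f(Z)$. It is *XOS* if it is a maximum of nonnegative additive functions. The *weighted rank function* of a downward-closed family maps $Z$ to the largest weight of a member contained in $Z$. It is XOS.

**Definition 2.1 (Ordered types).** The types are *ordered* if each $T_e$ has a total order such that $f(Z\cup\{t\})\le f(Z\cup\{t'\})$ whenever $t<t'$ in $T_e$ and $Z\cap T_e=\emptyset$. A set $G$ is *upward closed* if $t\in G$ and $t<t'$ imply $t'\in G$.

For a monotone norm, the types are the positive values of each variable. We let $f(Z)$ be the norm of the vector that records the largest value in each $Z\cap T_e$.

### 2.2 Strategies and Oracles

Probing an element reveals its outcome. The sequence of probes must lie in a prefix-closed family $\mathcal C$, and probing a set $S$ earns $f(X_S)$. A non-adaptive strategy $S$ thus has value $\mathrm{val}(S)=\mathbb Ef(X_S)$, which is monotone and subadditive in $S$. A *budget constraint* has costs $c_e\in[0,1]$ and requires $c(S)\le1$.

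A *value query* returns $f(Z)$. A *demand query* takes prices $\pi\in[0,\infty]^T$ and returns a set maximizing the utility $f(Z)-\pi(Z)$. Algorithms must work for every fixed tie-breaking rule. Polynomial time means $\mathrm{poly}(n,|T|)$ arithmetic operations and queries. We assume that $n$ exceeds a large constant, adding inactive elements if necessary. Lower bounds are for infinitely many $n$.

We need the following inequality of Hoffmann-Jørgensen type.

**Lemma 2.2.** *Let $\varphi$ be monotone and subadditive with $\varphi(\emptyset)=0$. Let $a=\mathbb E\varphi(X)$ and $M=\mathbb E\max_{t\in X}\varphi(t)$. Then $M\le a\le nM$. If $M\le a/4$, then $\Pr[\varphi(X)\ge a/4]\ge1/2$.*

*Proof.* The first claim is immediate. For the second, assume $a>0$, and let $\sigma$ be the first index with $\varphi(X_{\le\sigma})\ge a/4$. If $\sigma$ exists, then $\varphi(X)\le a/4+\max_{t\in X}\varphi(t)+\varphi(X_{>\sigma})$. Given $\sigma$, the last term has mean at most $a$. If $\sigma$ does not exist, then $\varphi(X)<a/4$. Hence $a\le a/4+M+a\Pr[\sigma\text{ exists}]$. ∎

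## 3 Competing with Hindsight

In this section we prove the upper bound of Theorem 1.3. Its lower bound appears in §4.2.

### 3.1 A Container Lemma

Fix a target value $v>0$. For $G,W,F\subseteq T$, define the set of pivotal types
$$H(G,W,F)=\bigcup_{e\in V}\big\{t\in G\cap T_e:\ f(F_{<e}\cup\{t\}\cup W_{>e})\ge v\big\}.\tag{1}$$
If the types are ordered and $G$ is upward closed, then so is this set.

**Lemma 3.1.** *Let $B,W\subseteq G$ each contain at most one type per element, and let $f(W)<v$. With $O(|T|)$ value queries we can find $F\subseteq B$ and $H=H(G,W,F)$ such that*
$$f(F)<v,\qquad B\setminus F\subseteq H,\qquad W\cap H=\emptyset.$$

*Proof.* Process $e=1,\dots,n$ in order. When we reach $e$, the set $F_{<e}$ is known, so we can compute $H\cap T_e$. If $B$ contains a type in $T_e\setminus H$, add it to $F$. This ensures $B\setminus F\subseteq H$.

We claim that $f(F_{\le e}\cup W_{>e})<v$ for $e=0,\dots,n$. For $e=0$ this is the hypothesis. If step $e$ adds a type, the claim holds because that type is not in $H$. Otherwise the set can only shrink.

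The case $e=n$ gives $f(F)<v$. If $t\in W\cap T_e$, then $F_{<e}\cup\{t\}\cup W_{>e}$ is the set in the claim for $e-1$. Hence $t\notin H$. ∎

A *trial on $G$ at rate $\rho$* is the following random set. Draw a fresh copy of $X$, retain each element independently with probability $\rho$, and keep the types of retained elements that lie in $G$.

Although $H$ depends on $W$, a trial is unlikely to avoid $H$ unless $H$ has small mass.

**Lemma 3.2.** *Fix $G$ and $F$. Let $W$ be a trial on $G$ at rate $\rho$, and let $H=H(G,W,F)$. For every $x\ge0$,*
$$\Pr[\,W\cap H=\emptyset\ \text{ and }\ \rho\,p(H)\ge x\,]\le \exp(-x).$$

*Proof.* Reveal $W$ in the order $n,\dots,1$. The set $H\cap T_e$ is determined by $W_{>e}$. Given $W_{>e}$, the trial meets it with probability $x_e=\rho\,p(H\cap T_e)$. Since $(1-x_e)\exp(x_e)\le1$, iterating conditional expectations gives $\mathbb E[\mathbf 1[W\cap H=\emptyset]\exp(\rho\,p(H))]\le1$. Now apply Markov's inequality. ∎

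### 3.2 Shrinking the Container

Set
$$\Lambda=\ln n,\qquad\lambda=\ln\Lambda,\qquad K=\lceil\Lambda\rceil,\qquad\mu=k/(4K).$$
Let $\ell^*$ be the largest power of two that is at most $\max\{1,k/\Lambda^2\}$. A *scale* is a number $\ell=\ell^*/2^i\ge2$ with $i\in\mathbb Z_{\ge0}$. For this scale, set
$$\tau=8\lambda\ell,\qquad R=\Big\lceil\frac{\log_2n}{i+1}\Big\rceil,\qquad b_\ell=\ell R\,\lceil8\Lambda/\lambda\rceil.$$
For large $n$ we have
$$\mu/\tau\ge2^{i+1},\qquad b_\ell/\ell\le\Lambda^3/3,\qquad\sum_\ell b_\ell/\ell=O(\Lambda^2).\tag{2}$$
The last bound holds because the values of $R$ form a harmonic sum of size $O(\Lambda\lambda)$.

The algorithm draws one simulated copy $Y$ of $X$. For a target $v$ and a scale $\ell$, let $B_{v,\ell}$ be the demanded subset of $Y$ at price $v/\ell$ per type, with infinite prices outside $Y$. By subadditivity and optimality, every $F\subseteq B_{v,\ell}$ satisfies
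$$f(F)\ \ge\ f(B_{v,\ell})-f(B_{v,\ell}\setminus F)\ \ge\ (v/\ell)|F|.\tag{3}$$

If $|B_{v,\ell}|\ge b_\ell$, we take any $b_\ell$ of its types as $B$ and run the following procedure.

**Shrink$(v,\ell)$.** Start with $G=T$. Repeat for $R$ rounds:

1. Draw $K$ independent trials on $G$ at rate $\rho=\min\{1,\mu/p(G)\}$.
2. If all have value at least $v$, stop and *succeed* with $(G,\rho,v)$.
3. Otherwise apply Lemma 3.1 to $G$, $B$, and the first trial $W$ with $f(W)<v$. Replace $G$ by $H$ and $B$ by $B\setminus F$.

We call each $F$ a fingerprint. By (3), it has fewer than $\ell$ types.

**Lemma 3.3.** *For fixed $v$ and $\ell$, the probability that $|B_{v,\ell}|\ge b_\ell$ and Shrink does not succeed is $O(\Lambda^{-8})$.*

*Proof.* We first show that the container becomes small. Condition on $Y$ and on the earlier rounds. By (2), there are at most $(3b_\ell/\ell)^\ell\le\Lambda^{3\ell}$ possible fingerprints in the current round. Apply Lemma 3.2 with $x=\tau$ to each of them and to each of the $K$ trials. Except with probability $K\Lambda^{-5\ell}$, the round either succeeds or produces $H$ with
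$$p(H)\le\tau/\rho\le\max\{\tau,\ p(G)/2^{i+1}\}.$$
Recall that $p(T)\le n$ and $\ell\ge2$. So, except with probability $O(\Lambda^{-8})$, a run that does not succeed ends with a container of mass at most $\tau$. Outside its fingerprints, this container includes at least $b'=b_\ell-\ell R$ types of $Y$.

We now show that such an ending is unlikely. Fix the randomness of all trials in advance, that is, the copies of $X$ and the uniform numbers that decide which elements are retained. This randomness is independent of $Y$. By (1), the final container is now a function $G(\mathbf F)$ of the list $\mathbf F=(F_1,\dots,F_R)$ of fingerprints alone.

Consider a list of sets of size less than $\ell$ for which $G(\mathbf F)$ is defined and has mass at most $\tau$. Let $U=\bigcup_jF_j$. For every $Z$ disjoint from $U$,
$$\Pr[U\cup Z\subseteq Y]\le\Pr[U\subseteq Y]\prod_{t\in Z}p_t.$$
Summing over the subsets $Z\subseteq G(\mathbf F)\setminus U$ of size $b'$ gives at most $\Pr[U\subseteq Y]\,\tau^{b'}/b'!$.

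The sum of $\Pr[U\subseteq Y]$ over these lists is at most $n^{\ell R}$, because $Y$ has at most $n^\ell$ subsets of size less than $\ell$. Also $b'\ge7\ell R\Lambda/\lambda$, so $3\tau/b'\le\Lambda^{-1/2}$. The total probability is therefore at most
$$n^{\ell R}(3\tau/b')^{b'}\le\exp(\ell R\Lambda-3.5\,\ell R\Lambda)\le n^{-2}.\qquad∎$$

### 3.3 Upper Bound of $O(\log^2 n)$

*Proof of the upper bound in Theorem 1.3.* Let $M=\mathbb E\max_{t\in X}f(t)$, which we can compute from singleton values. Assume $M>0$. Run the above procedure for every scale and every $v\in\{8M,16M,\dots\}$ with $v\le nM$.

**The output.** If some run succeeds, take a successful triple $(G,\rho,v)$ with the largest $v$. Retain each element with probability $\rho$, and let $G'$ consist of the types in $G$ of the retained elements. Output $G'$ if $p(G')\le4\mu$, and $\emptyset$ otherwise.

Call a success *false* if a trial on $G$ at rate $\rho$ reaches value $v$ with probability less than $1/2$. There are $O(\Lambda^3)$ rounds in total, and each gives a false success with probability at most $2^{-K}$. So with probability $1-o(1)$ no success is false.

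After a success that is not false, $X\cap G'$ is distributed as a trial. Moreover, $\Pr[p(G')>4\mu]\le1/4$ by Markov's inequality. The output thus has expected value at least $v/4$.

If no run succeeds, sort the types by decreasing $f(t)$, putting higher types first in case of ties. Output the shortest prefix of mass at least 1, or $T$ if there is none. Its mass is at most 2. For every $x\ge0$, it contains a realized type with $f(t)>x$ with probability at least $\frac12\min\{1,p(\{t:f(t)>x\})\}$. Integrating over $x$ shows that its value is at least $M/2$.

In both cases the output obeys the mass bound, and it is upward closed when the types are ordered.

**Some run succeeds with a large target.** Let $\varphi(Z)=\max_{B\subseteq Z,\,|B|\le k}f(B)$, which is monotone and subadditive. Let $u(\pi)=\max_{B\subseteq Y}(f(B)-\pi|B|)$.

Suppose that every $t\in Y$ has $f(t)<v$, and that $|B_{v,\ell}|<b_\ell$ for every scale. Then $u(v)=0$. Evaluating $B_{v,\ell}$ at twice its price gives $u(v/\ell)-u(2v/\ell)\le vb_\ell/\ell$. By telescoping and (2),
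$$\varphi(Y)\le \frac{kv}{\ell^*}+u\Big(\frac v{\ell^*}\Big)\le2\Lambda^2v+v\sum_\ell\frac{b_\ell}{\ell}<C\Lambda^2v\tag{4}$$
for an absolute constant $C\ge1$.

If $\mathrm{Opt}_k<32C\Lambda^2M$, we are done, since the output has expected value $\Omega(M)$ in either case. Otherwise let $v^*$ be the largest number in $\{8M,16M,\dots\}$ with $C\Lambda^2v^*\le\mathrm{Opt}_k/4$. By Lemma 2.2, $v^*\le nM$, and $\varphi(Y)\ge\mathrm{Opt}_k/4$ with probability at least $1/2$. By Markov's inequality, $Y$ contains a type with $f(t)\ge v^*$ with probability at most $1/8$.

So by (4), with probability at least $3/8$ some scale has $|B_{v^*,\ell}|\ge b_\ell$. By Lemma 3.3 and a union bound over scales, some run with target $v^*$ succeeds with probability at least $3/8-o(1)$. The expected value of the output is therefore $\Omega(v^*)=\Omega(\mathrm{Opt}_k/\Lambda^2)$. ∎

## 4 Probing under a Budget

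We prove the upper bounds of Theorem 1.1 in §4.1 and its lower bounds in §4.2.

### 4.1 Upper Bound of $O(\log^3 n/\log\log n)$

We group the types by the cost of finding one, so that within a group cost is roughly proportional to mass.

For $t\in T_e$, let $q(t)$ be the probability that $e$ takes a type at least $t$. Let $I=\lceil\log_Kn\rceil=O(\log n/\log\log n)$. Assign $t$ to

- class $0$ if $c_e/q(t)>1$;
- class $i\in[I]$ if $K^{-i}<c_e/q(t)\le K^{1-i}$;
- class $I+1$ if $c_e/q(t)\le K^{-I}$.

Obtain $X^i$ from $X$ by rounding each realized type down to the nearest type in class $i$, and deleting it if there is none. Then $X^i$ is an instance with ordered types, and each type $t$ in class $i$ keeps its value of $q(t)$. For every $S$,
$$\max_if(X^i_S)\le f(X_S)\le\sum_if(X^i_S).$$

Let $S^*$ be the random set probed by the optimal adaptive strategy, and let $A_i=\mathbb Ef(X^i_{S^*})$. For each $i$ we find a feasible set of expected value $A_i/O(\log^2n)$. Choosing a nonempty class uniformly at random then proves the upper bound in part 1. With equal probabilities and costs only one class is nonempty, which gives the upper bound in part 3.

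**Class $i\in[I]$.** Element $e$ is active in $X^i$ with probability at most $K^ic_e$, and the decision to probe $e$ is independent of its outcome. Hence $\mathbb E|X^i_{S^*}|\le k$, where $k=\min\{K^i,n\}$.

Split the adaptive run into phases, starting a new one after every $k$ elements found active in $X^i$. In expectation at most two phases start. Given the past, each phase has expected value at most $\mathrm{Opt}_k$ of the instance $X^i$, since the unprobed elements are independent of the past. Thus $A_i\le2\,\mathrm{Opt}_k$.

Apply Theorem 1.3 to $X^i$, and let $S$ be the set of elements with a type in the output $G$. Then $\mathbb E\,\mathrm{val}(S)\ge A_i/O(\log^2n)$. Since $G$ is upward closed, each $e\in S$ contributes mass $q(t)\ge K^{i-1}c_e$, where $t$ is its lowest type in $G$. Therefore
$$c(S)\le K^{1-i}\max\{2,k/K\}\le2.$$
First-fit packing splits $S$ into at most three feasible sets. By subadditivity, a random one keeps a third of the value.

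**Class $0$.** Let $a_e=\mathrm{\mathbb E}f(X^0_{\{e\}})$. By subadditivity, $A_0\le\max_{c(S)\le1}\sum_{e\in S}a_e$. Let $S$ be a 2-approximate solution to this knapsack problem.

Element $e$ is active in $X^0$ with probability at most $c_e$, so $\mathbb E|X^0_S|\le1$. The value of a nonempty set is at least the average value of its singletons. By independence and Jensen's inequality,
$$\mathbb Ef(X_S^0)\ge\sum_{e\in S}a_e\,\mathbb E\frac1{1+|X^0_{S\setminus\{e\}}|}\ge\frac12\sum_{e\in S}a_e\ge\frac{A_0}4.$$

**Class $I+1$.** Every element with a type in this class costs at most $1/n$, so we probe all of them. ∎

### 4.2 Lower Bounds

We first give a condition under which a fixed function $D$ hides a random function $g$.

**Lemma 4.1.** *Let $D$ and $g$ be weighted rank functions with the same weights $\omega_t\le\eta$, where $D$ is fixed and $g$ is random. Suppose that $\Pr[g(Q)>D(Q)+\eta]\le\delta$ for every fixed $Q$. Define the XOS functions*
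$$f_0(Z)=D(Z)+\eta\,\mathbf 1[Z\ne\emptyset],\qquad f=\max\{f_0,\ g/2\},$$
*and suppose that $f\le U$ always. For every algorithm making at most $N$ queries, even one that probes adaptively, there is a choice of $g$ and of tie-breaking for which its expected value on $f$ exceeds that on $f_0$ by at most $(N+1)\delta U$.*

*Proof.* Let the oracle for $f$ return the answer for $f_0$ whenever that answer is valid. A fixed value query then has the same answer for both functions with probability at least $1-\delta$.

For a fixed demand query $\pi$, let $Q=\{t:\pi_t<\omega_t/2\}$. Every set has utility at most $g(Q)/2$ under $g/2$. If $Q=\emptyset$, this is zero. Otherwise some set has utility at least $(D(Q)+\eta)/2$ under $f_0$: take the subset of $Q$ that attains $D(Q)$, or a single type of $Q$ if $D(Q)=0$. So again the answers agree with probability at least $1-\delta$.

Fix the algorithm's coins and the realization $X$, and treat its final reward as one more value query. Its queries on $f_0$ do not depend on $g$. The two runs therefore agree with probability at least $1-(N+1)\delta$. Averaging over $g$ finishes the proof. ∎

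Let $r$ be large, and set $p=r^{-60}$ and $m=r^{1000r}$. From now on all elements are Bernoulli with probability $p$, and we identify them with their types. A *gadget* is a copy of $[m]\times[m]$, whose elements we call *cells*. A subset of a gadget is *dense* if it has at least $p^2m^2$ cells. Appendix A proves the following.

**Lemma 4.2.** *There is a family of $r\times r$ product sets in $[m]\times[m]$, called blocks, such that:*

1. *Every dense set contains a block.*
2. *If $p|S|\le r^6$, then with probability at least $1-2r^{-8}$, every block contains at most two active cells of $S$.*

This already gives the lower bound in Theorem 1.3. Take one gadget, $k=r^2$, and $f(Z)=\max_{C}|Z\cap C|$ over blocks $C$. The active set is dense with probability $1-o(1)$, so $\mathrm{Opt}_k\ge(1-o(1))r^2$. Every set of mass at most $k^3$ has value $O(1)$. Finally, $r=\Theta(\log n/\log\log n)$.

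**Example.** Let $L\in\{1,r\}$, and let $w$ be a prime in $[r^{15},2r^{15}]$. Build a tree with $L$ levels. Each node has its own gadget, and each internal node has $w^2$ children indexed by $\mathbb F_w\times\mathbb F_w$.

Give each block $C$ a distinct polynomial $P_C$ over $\mathbb F_w$ of degree at most $r^3$ with constant term zero. This is possible because $w^{r^3}\ge m^{2r}$. A *choice* at a node is a pair $\theta=(C,a)$ with $a\in\mathbb F_w$. It selects the $w$ children $(i,P_C(i)+a)$ for $i\in\mathbb F_w$. Two distinct choices share at most $r^3$ children, and there are at most $w^{r^3+1}$ choices.

For a node $x$, define
$$D_x(Z)=\max_{\theta=(C,a)}\Big[\frac{|Z\cap C|}{r^2}+\frac1w\sum_{y\text{ selected by }\theta}D_y(Z)\Big],$$
where $C$ lies in the gadget of $x$ and the sum is empty at a leaf. Note that $D_x\le L\le r$.

Let $J$ be the number of cells in the tree, and take $J$ disjoint copies of it. Then $n=J^2=r^{\Theta(r)}$. Let $D$ be the average of the $J$ root functions. It is a weighted rank function in which a cell at depth $j$ has weight $\omega_e=1/(Jr^2w^j)$. Set $c_e=p\,\omega_e/L$. When $L=1$, all costs are equal.

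To define $g$, choose a random subtree in each tree independently. Keep the root. At each kept internal node and for each $i\in\mathbb F_w$, keep one uniformly random child $(i,\cdot)$. At each kept node $x$, choose a uniformly random set $S_x$ of $r^2/p$ cells. Let
$$g(Z)=\sum_{x\text{ kept}}\frac{\min\{|Z\cap S_x|,\ r^2\}}{Jr^2w^{\mathrm{depth}(x)}}.$$
This is a weighted rank function with the same weights. The set $\bigcup_xS_x$ costs exactly 1. Each $|X\cap S_x|$ has mean $r^2$ and standard deviation at most $r$. So this set has value at least $L/4$ under $g/2$.

**Analysis.** We first check that $D$ hides $g$. Fix $Q$. A node at depth $j$ is kept with probability $w^{-j}$. If $Q$ is not dense in the gadget of $x$, then $\mathbb E|Q\cap S_x|\le pr^2$. Hence
$$\mathbb Eg(Q)\le Lp+\frac1J\sum_{x:\ Q\text{ is dense at }x}w^{-2\,\mathrm{depth}(x)}.$$

The last term is at most $D(Q)$. To see this, at each node take a block inside $Q$ if there is one, and any block otherwise, together with a uniformly random shift $a$. A node at depth $j$ is then reached with probability $w^{-j}$, and Lemma 4.2(1) applies.

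The trees contribute independent terms in $[0,r/J]$ to $g(Q)$. By Hoeffding's inequality, Lemma 4.1 applies with $\eta=r^{-2}$, $\delta=\exp(-J/(2r^6))$, and $U=2r$. For $N\le\exp(n^{1/3})$, its error term is $o(r^{-2})$.

It remains to bound the value of strategies under $D$. Fix a set $S$. Let $\nu_x$ be $p/r^2$ times the number of cells of $S$ in the gadget of $x$, plus $\frac1w\sum_y\nu_y$ over all children $y$. Let $d_x=\mathbb ED_x(X\cap S)$. Clearly $d_x\le\nu_x$.

**Claim 4.3.** *If the subtree of $x$ has $h$ levels, then $d_x\le 2/r^2+(3h+\nu_x)/r^3$.*

*Proof.* We induct on $h$. If $\nu_x\ge r^4$, the claim follows from $d_x\le r$. So assume $\nu_x<r^4$. Then Lemma 4.2(2) applies to the gadget of $x$.

For a choice $\theta$, let $d(\theta)=\frac1w\sum_{y\text{ selected by }\theta}d_y$. By induction,
$$d(\theta)\le2/r^2+(3(h-1)+\nu_x)/r^3.\tag{5}$$

Call $\theta$ *rich* if $d(\theta)\ge r^{-3}$. There are fewer than $2r^7$ rich choices. Otherwise, inclusion–exclusion on $2r^7$ of them gives
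$$\nu_x\ge\frac1w\sum_yd_y\ge2r^4-\binom{2r^7}2\frac{r^3\cdot r}{w}\ge2r^4-2r^3>r^4,$$
a contradiction.

The variables $D_y(X\cap S)$ for the children are independent and lie in $[0,r]$. By Hoeffding's lemma and the maximal inequality for sub-Gaussian variables, replacing them by their means lowers the expected maximum over choices by at most
$$r\sqrt{(r^3+1)\ln w/(2w)}\le r^{-3}.$$

Except with probability $2r^{-8}+2r^9p\le r^{-3}$, no rich choice has an active cell in its block, and every block has at most two active cells of $S$. In that case, after the replacement, a rich choice has value $d(\theta)$, and any other choice has value at most $2/r^2+r^{-3}$. In the exceptional case the block adds at most 1 to $d(\theta)$. Combining these bounds with (5) proves the claim. ∎

If $S$ is feasible, then $\nu_x$ averages at most $L\le r$ over the roots. So every non-adaptive strategy has value at most $6/r^2$ under $D$, and at most $7/r^2$ under $f_0$. By Lemma 4.1, the algorithm loses a factor $\Omega(Lr^2)$. Taking $L=r$ and $L=1$ gives the two lower bounds for non-adaptive strategies.

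Finally, consider an adaptive strategy for $L=1$. It finds at most $Jr^2$ active cells in expectation. So the expected fraction of gadgets in which it finds $r^6$ or more is at most $r^{-4}$.

View the cells of a gadget as edges between rows and columns. Before $r^6$ active cells have been found there, at most $r^{12}$ probes join a row and a column that both already contain a discovered active cell. Except with probability $r^{12}p$, all these probes fail, and the cells discovered in this period form a forest. A forest has fewer than $2r$ edges in any block.

The strategy therefore has value $O(1/r)$ under $f_0$, while the optimum under $f$ is at least $1/4$. Lemma 4.1 completes the proof of Theorem 1.1. ∎

## 5 Probing under Any Prefix-Closed Constraint

*Proof of Theorem 1.2.* Call a set *feasible* if it is contained in a sequence of $\mathcal C$. By monotonicity, it suffices to find a good feasible set. Delete the elements that lie in no feasible set. We may assume $\alpha\le n$.

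Let $\kappa(Z)$ be the least number of feasible sets that cover $Z\subseteq V$. This function is monotone and subadditive, and it does not depend on $f$. The *pieces* of $Z$ are the sets in a fixed minimum cover. Some piece has value at least $\mathrm{val}(Z)/\kappa(Z)$.

Let $\mathcal A$ be the deterministic-problem algorithm from the hypothesis, which may itself use random coins. Run it $\lceil2\alpha\rceil$ times on $\kappa$, and treat its outputs as value queries. Build a list of candidates as follows.

- For each value query $Z$, list the pieces of $Z$.
- For each demand query $\pi$ and each power of two $y'\in[2,4\alpha]$, apply Theorem 1.1 to $f$ with costs $\pi_e/y'$, omitting elements of cost above 1. List the pieces of its output.

**The list contains a good set.** Let $S^*$ be the best non-adaptive strategy, and assume $\mathrm{val}(S^*)>0$. For the analysis, define
$$g(Z)=2\alpha\,\frac{\mathrm{val}(Z\cap S^*)}{\mathrm{val}(S^*)},\qquad h=\max\{\kappa,g\}.$$
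Then $h$ is monotone and subadditive, and its maximum over feasible sets is $2\alpha$. Let the oracle for $h$ return the answer for $\kappa$ whenever that answer is valid. Call a query *revealing* if it is not.

If a run on $\kappa$ makes no revealing query, then the run on $h$ with the same coins is identical and has value at most 1. Since $\mathcal A$ has expected value at least 2 on $h$, each run makes a revealing query with probability at least $1/(2\alpha)$. So with probability at least $1/2$, one of our runs does.

Suppose the revealing query is a value query $Z$. Then $g(Z)>\kappa(Z)$, so some piece of $Z$ has value at least $\mathrm{val}(S^*)/(2\alpha)$.

Suppose instead that it is a demand query $\pi$. Let $u=\max_Z(\kappa(Z)-\pi(Z))\ge0$. Some $Z$ has $g(Z)-\pi(Z)>u$, and we may take it to be a nonempty subset of $S^*$. Write $y=g(Z)$. Then
$$\pi(Z)<y,\qquad u<y,\qquad 1=\kappa(Z)\le u+\pi(Z)<y\le2\alpha.$$

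Consider the power of two $y'\in[y,2y)$. The set $Z$ fits in the corresponding budget. So Theorem 1.1 returns a set $S$ with
$$\mathbb E\,\mathrm{val}(S)\ge\frac{\mathrm{val}(Z)}{\Gamma}=\frac{y\,\mathrm{val}(S^*)}{2\alpha\Gamma},$$
where $\Gamma=O(\log^3n/\log\log n)$. Since $\pi(S)\le y'$, we also have $\kappa(S)\le u+y'<3y$. The best piece of $S$ thus has expected value at least $\mathrm{val}(S^*)/(6\alpha\Gamma)$.

**Choosing from the list.** For each candidate $S$, compute $M_S=\mathbb E\max_{t\in X_S}f(t)$. Estimate the mean of $\min\{f(X_S),nM_S\}$ to within $M_S/2$, and add $M_S$. Polynomially many value queries make all estimates this accurate with probability at least $1/2$. By Lemma 2.2, each result then lies between $\mathrm{val}(S)/8$ and $3\,\mathrm{val}(S)$. Returning the candidate with the largest result loses only a constant factor. ∎

## Appendix A: Construction of the Gadget

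*Proof of Lemma 4.2.* Take a random graph on $[m]$ with edge probability $p^3$. With positive probability it has the following two properties.

(a) *Every set of $\sqrt m$ vertices contains an $r$-clique.* By Chernoff's bound and a union bound, with probability $1-o(1)$ every set of $z\ge m^{1/4}$ vertices induces average degree at least $p^3z/4$. We repeatedly pick a vertex of maximum degree and pass to its neighborhood. This can be done $r$ times, since $\sqrt m\,(p^3/4)^r\ge m^{1/4}$.

(b) *Every set of $z\le p^{-2}$ vertices spans at most $r^2z$ edges.* The failure probability is at most
$$\sum_{1\le z\le p^{-2}}\big(m\,(zp^3)^{r^2}\big)^z=o(1).$$

Fix such a graph. The blocks are the products $U\times U'$ of two $r$-cliques.

**Part 1.** We use dependent random choice [FS11]. Let $Q$ be dense. Draw $2r$ columns independently and uniformly, and let $Z$ be the set of rows whose cells in all these columns belong to $Q$. By convexity, $\mathbb E|Z|\ge mp^{4r}$.

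Call a set of $r$ rows *bad* if it has fewer than $\sqrt m$ common columns in $Q$. Each bad set lies in $Z$ with probability at most $m^{-r}$, so the expected number of bad sets in $Z$ is at most 1. Delete one row from each. For some outcome, at least $mp^{4r}-1\ge\sqrt m$ rows remain. By (a), they contain an $r$-clique $U$. Since $U$ is not bad, its common columns contain an $r$-clique $U'$. Thus $U\times U'\subseteq Q$.

**Part 2.** Call a row or column *heavy* if it contains more than $p^{-2/3}$ cells of $S$, and *light* otherwise. At most $r^6p^{-1/3}$ rows are heavy, and likewise for columns. So the probability that an active cell lies in both a heavy row and a heavy column is at most $r^{12}p^{1/3}=r^{-8}$.

At most $|S|\le p^{-2}$ rows meet $S$. By (b), the graph induced on these rows can be oriented with out-degree at most $2r^2$. Hence at most $|S|(2r^2+1)p^{-2/3}$ pairs of cells of $S$ lie in light rows that are equal or adjacent. The probability that both cells of some such pair are active is at most $r^6(2r^2+1)p^{1/3}\le3r^{-12}$. The same holds for columns.

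These three events have total probability at most $2r^{-8}$. If none occurs, every block has at most one active cell of $S$ in a light row, at most one in a light column, and no others. ∎

## Appendix B: Unordered Types

**Proposition B.1.** *With unordered types, an XOS function, and a cardinality constraint, every algorithm making at most $2^{n^{1/6}}$ queries loses a factor $\Omega(n^{1/6})$, even if it probes adaptively.*

*Proof.* Take $n=k^3$ elements and allow $k$ probes. Each element takes one of $k$ colors uniformly at random. Let $D(Z)$ be the largest number of types of one color in $Z$, capped at $k$. Let $S^*$ be a uniformly random set of $k$ elements, and let $g(Z)$ count the elements of $S^*$ that have a type in $Z$. Both are rank functions with unit weights.

Fix $Q$. If $D(Q)=k$, then $g(Q)\le D(Q)$. Otherwise $Q$ involves fewer than $k^2$ elements, so $\Pr[g(Q)>\sqrt k]\le1/\lceil\sqrt k\rceil!$. Lemma 4.1 thus applies with $\eta=\sqrt k$, and its error term is $o(1)$.

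Every strategy sees at most $k$ independent uniform colors. It therefore earns $O(\log k)$ under $D$ and $O(\sqrt k)$ under $f_0$. Probing $S^*$ earns at least $k/2$ under $f$. ∎
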